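\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp Logarithmic Spreading and Saturation of Quantum Fluctuations at Strong Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that disorder makes the corrections to mean-field dynamics spread only logarithmically in time, whereas the known rigorous bounds are ballistic. Here, we prove the logarithmic law for the Bose--Hubbard model at strong disorder, with matching upper and lower bounds. For $N$ bosons released from one site into a random or quasiperiodic potential of strength $\lambda$, the time-averaged error of the Gross--Pitaevskii density at distance $d\ge1$ is of order $\lambda^{-2d}\min\{1,(t+t^2/\lambda^2)/N\}$. This holds for almost every sample, in every dimension, for all $N\ge2$, and for times up to any power of $\lambda$. It locates the fluctuation front to within two sites and shows that the front stops at a time of order $\min\{N,\lambda\sqrt N\}$. Wider condensates obey the same law with the time dependence $\min\{1,t^2/N\}$. We also compute the leading term of the error, which identifies dephasing between localized modes as its source.
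\end{abstract}
\maketitle

\emph{Introduction}---A condensate of $N$ weakly interacting bosons follows a nonlinear one-body equation, up to quantum fluctuations that vanish as $N\to\infty$~\cite{Hepp,Spohn,RS,Pickl,MPP}. General estimates of these fluctuations grow exponentially in time and are lost after a time of order $\log N$. Better estimates need additional structure, such as dispersion~\cite{NRS}; see also Ref.~\cite{BBM}. In space, the fluctuations are known to propagate at most ballistically~\cite{LRZa}.

Disorder removes dispersion but suppresses transport~\cite{Anderson}. Localization is known for a fixed number of interacting particles, with constants that depend on $N$~\cite{AW}. For the Gross--Pitaevskii (GP) equation, normal forms give localization over very long times~\cite{BFG,WZ,CSZ,CSW,MSWZ}. Neither result compares the two dynamics. The strongest such comparison known to us is due to Lemm, Rademacher, and Zhang~\cite{LRZb}. For a given distance $d$ and velocity $u$, and for sufficiently strong disorder $\lambda$, they bound the local error by a multiple of $e^{c(t-d/u)}/N+e^{ct}/N^2$ when $t\le d/u$. In concrete models $u$ is of order $1/\log\lambda$. Yang, Zhang, and Ying~\cite{YZY} recently observed much slower behavior in simulations with $N\le10$: a front that advances as $\log t$ and then saturates. They explained it heuristically by golden-rule pair creation in Bogoliubov--de Gennes (BdG) theory. A logarithmic stage of the density itself had been reported in a different model~\cite{MF}.

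In this work, we prove the logarithmic spreading and the saturation at strong disorder, for the full many-body dynamics and uniformly in $N$. The time during which the error at distance $d$ provably stays below $1/N$ grows from order $d\log\lambda$ to order $\lambda^{d}$, and a matching lower bound shows that our estimate is sharp. The result gives the slope of the front and the dependence of the saturation time on $N$. It also shows that, in a fixed strongly disordered sample, the front is driven by dephasing.

\emph{Models and fluctuations}---We study the model of Refs.~\cite{LRZb,YZY} on $\mathbb Z^\nu$, $\nu\ge1$,
\begin{equation}\label{H}
H=-J\sum_{\langle i,j\rangle}b_i^\dagger b_j+\frac{U}{2N}\sum_j n_j(n_j-1)+\lambda\sum_j v_jn_j .
\end{equation}
The first sum runs over ordered pairs of neighbors, $J$ and $U$ are fixed nonzero real numbers, and $|v_j|\le1$. The state $\Psi(t)$ starts from $\psi(0)^{\otimes N}$, where $\psi(0)$ is a fixed unit vector with finite support $S$. The GP equation is
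\begin{equation}\label{GP}
i\dot\psi_j=(H_{\rm GP}\psi)_j=-J\sum_{|i-j|=1}\psi_i+\big(\lambda v_j+U|\psi_j|^2\big)\psi_j ,
\end{equation}
with $|\cdot|$ the $\ell^1$ distance. Writing $\rho_{ij}=\langle b_j^\dagger b_i\rangle/N$, we define the fluctuation and its local density by
\begin{equation}
Q(t)=\rho(t)-|\psi(t)\rangle\langle\psi(t)|,\qquad C(j,t)=|Q_{jj}(t)| .
\end{equation}
The distance from $j$ to $S$ is denoted by $d_j$. All results also hold on sufficiently large periodic boxes, with constants independent of the volume.

We call the potential \emph{nonresonant} if $k\cdot v\neq0$ for every nonzero, finitely supported integer vector $k$ with $\sum_jk_j=0$. This holds almost surely for \emph{random disorder}, by which we mean independent $v_j$ with a common bounded density. For the \emph{quasiperiodic} potential $v_j=\cos2\pi(\gamma\cdot j+\vartheta)$, we have $k\cdot v=\operatorname{Re}[e^{2\pi i\vartheta}\sum_jk_je^{2\pi i\gamma\cdot j}]$. The inner sum is nonzero if the numbers $e^{2\pi i\gamma_1},\dots,e^{2\pi i\gamma_\nu}$ are algebraically independent, and then $v$ is nonresonant for all but countably many $\vartheta$. Almost every $\gamma$ qualifies. So does the value $\gamma=(\sqrt5-1)/2$ used for the chain in Ref.~\cite{YZY}. Indeed, $e^{2\pi i\gamma}$ is a value of $(-1)^{2\gamma}$, and by the Gelfond--Schneider theorem $a^b$ is transcendental for algebraic $a\ne0,1$ and algebraic irrational $b$~\cite{Baker}.

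We need the leading tunneling amplitudes
\begin{equation}\label{gA}
g_{ja}=\sum_{\text{paths }a\to j}\ \prod_{l\ne a}\frac{J}{v_l-v_a},\qquad
A_a=\sum_{o\in S,\ |o-a|=d_a}g_{oa}\,\psi_o(0).
\end{equation}
The first sum runs over shortest paths, the product runs over the sites of the path, and $g_{aa}=1$. A site $j\notin S$ is \emph{regular} if $A_jg_{jo}\neq0$ for some $o\in S$ nearest to $j$. Regular sites exist at every distance. To see this, take $o\in S$ with the largest first coordinate. On the \emph{ray} $j=o+(n,0,\dots,0)$, $n\ge1$, each sum has a single term. For random disorder every $j\notin S$ is almost surely regular, since $A_j$ and $g_{jo}$ are nonzero rational functions of $v$.

\emph{Logarithmic spreading and saturation}---The time dependence of the error is described by
\begin{equation}\label{Phi}
f(t)=\frac{t+\theta^2t^2}{N},\qquad \Phi(t)=\min\{1,f(t)\},\qquad
\theta=\begin{cases}1/\lambda,&|S|=1,\\ 1,&|S|\ge2.\end{cases}
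\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $v$ be nonresonant and let $M\ge1$ be an integer. There are constants $\lambda_0$ and $\kappa$ such that the following holds for all $\lambda\ge\lambda_0$, $N\ge2$, and $1\le t\le\lambda^M$. For $d=0,\dots,M$,}
\begin{equation}\label{upper}
\max_{0\le s\le t}\ \sum_{j:\,d_j\ge d}C(j,s)\le\kappa\,\lambda^{-2d}\,\Phi(t).
\end{equation}
\emph{For every regular site with $d_j\le M$,}
\begin{equation}\label{lower}
\frac1t\int_0^tC(j,s)\,ds\ge\kappa^{-1}\lambda^{-2d_j}\,\Phi(t).
\end{equation}
\emph{Moreover, $\Tr|Q(t)|\le\kappa t^5/N$. For random disorder, with \eqref{lower} restricted to the ray, one can almost surely take $\lambda_0,\kappa\le\exp(cM^2\log M)$ for all large $M$, where $c$ does not depend on $M$.}
\medskip

The last statement allows $M=\lceil(\log\lambda)^a\rceil$ for any $a<1/2$. The window then extends to $t=\exp[(\log\lambda)^{1+a}]$, and $\kappa=\lambda^{o(1)}$.

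Define the front $d_\eta(t)$ as the largest $d_j$ for which the time average in \eqref{lower} is at least $\eta$. Let $\lambda\ge\max\{\lambda_0,\kappa,2\}$, and suppose that $d_*=\log[\Phi(t)/\eta]/(2\log\lambda)$ lies in $[2,M-1]$. By \eqref{upper}, all sites with $d_j\ge d_*+1$ are below the threshold. By \eqref{lower}, all regular sites with $d_j\le d_*-1$ reach it. Therefore
\begin{equation}\label{front}
\left|\,d_\eta(t)-\frac{\log[\Phi(t)/\eta]}{2\log\lambda}\right|\le2 .
\end{equation}
Once the quadratic term of $f$ dominates, the front advances as $\log t/\log\lambda$. It stops at $\log(1/\eta)/(2\log\lambda)$ when $f$ reaches one, that is, at
\begin{equation}
t_*\asymp\min\{N,\lambda\sqrt N\}\quad(|S|=1),\qquad t_*\asymp\sqrt N\quad(|S|\ge2).
\end{equation}
Saturation is seen within the window whenever $t_*\le\lambda^M$. The total advance is about $\log N/(2\log\lambda)$ sites, so the logarithmic stage becomes longer as $N$ grows.

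\emph{Interpretation by dephasing}---Before saturation, we can compute the error itself. Let $\cR_j=\{a:|j-a|+d_a=d_j\}$ be the set of sites on shortest paths from $S$ to $j$. Let $w_a$ be proportional to $\lambda^{-2d_a}|A_a|^2$ for $d_a\le1$ and zero otherwise, with $\sum_aw_a=1$. These are the leading occupations of the localized modes. For $a\ne b$ set
\begin{equation}\label{Theta}
\Theta_{ab}(t)=-iU(w_a-w_b)\frac tN-U^2V_{ab}\frac{t^2}{2N},\qquad V_{ab}=w_a+w_b-(w_a-w_b)^2 .
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{In the setting of Theorem 1, there are real frequencies $\omega_a=\lambda v_a+Uw_a+O(1/\lambda)$, independent of $N$, such that for $d_j\le M$, $0\le t\le\lambda^M$, and $f=f(t)\le1$,}
\begin{equation}\label{profile}
\lambda^{2d_j}Q_{jj}(t)=\sum_{a\ne b\in\cR_j}g_{ja}g_{jb}\bar A_aA_b\,e^{i(\omega_a-\omega_b)t}\,\Theta_{ab}(t)+O\Big(\frac1{\lambda N}+\frac f\lambda+f^{3/2}\Big).
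\end{equation}

The density at $j$ contains beats between localized modes, with amplitude of order $\lambda^{-2d_j}$. In the GP equation each beat has a sharp frequency. In the quantum system the frequency depends on the mode occupations of the other $N-1$ particles. Its mean is shifted because a particle does not interact with itself, which gives the first term of $\Theta_{ab}$. Its variance gives the second term. This is the phase diffusion familiar from trapped condensates~\cite{WWG,LY}, acting on exponentially small tails.

Reference~\cite{YZY} approximates $NC(j,t)$ by the BdG occupation, which is nonnegative and of second order in $U$. In contrast, the leading term in \eqref{profile} oscillates about zero, and its part linear in $t$ is of first order in $U$. The other contributions of order $1/N$, which include the correction to the condensate wave function~\cite{CD}, therefore cannot be dropped in this regime. Dephasing also drives the logarithmic growth of entanglement in many-body localization~\cite{SPA,HNO}, so Theorem 2 supports the analogy suggested in Ref.~\cite{YZY}.

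\emph{Strategy of the proof}---We use a Birkhoff normal form, as in Refs.~\cite{BFG,WZ}, in a quantum version that is polynomial in $1/N$ in the spirit of Ref.~\cite{GP}. We apply it only to observables near $S$. By itself it leaves an error that is small in $1/\lambda$ but not in $1/N$. The main step is to bound this error by a high power of $1/\lambda$ times $\Tr|Q|$, and then to bound $\Tr|Q|$ in return with Pickl's counting method~\cite{Pickl,MPP}. The distant region, where resonances are uncontrolled, enters this second bound only through the GP mass that has reached it. The two estimates close without any exponential factor in time. Complete proofs are given in the Supplementary Material.

\emph{Conclusions}---We have determined, up to constants, the local error of the GP approximation in a strongly disordered lattice, and with it the logarithmic front and its saturation time. The results concern individual samples at large $\lambda$ and times $t\le\lambda^M$. The lower bound passes to the disorder average because $C\ge0$. We do not prove an upper bound on that average, which rare resonant samples may dominate and to which the mechanism of Ref.~\cite{YZY} may contribute. The moderate disorder strengths of the simulations, and the limit $t\to\infty$ at fixed $\lambda$, also remain open.

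\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\bf\Large Supplementary Material}\end{center}

Throughout, $0\le t\le\lambda^M$, $\lambda$ is sufficiently large, and
\begin{equation}
\eps=1/\lambda,\quad \hbar=1/N,\quad \sigma^2=\hbar^2+\theta^2\hbar,\quad T=1+t,\quad R=8M,\quad K=60M .
\end{equation}
Constants in $\lesssim$ and $O(\cdot)$ may depend on $M,v,J,U,\nu,\psi(0)$, but not on $N,t,\lambda$.

\section{I. Normal form}

\subsection{A. Dressed observables}

\emph{Polynomials}---Put $z_j=b_j/\sqrt N$ and $I_j=z_j^\dagger z_j$, so that $[z_i,z_j^\dagger]=\hbar\delta_{ij}$. A polynomial is a finite linear combination of normal-ordered monomials $\hbar^rz^{\dagger\beta}z^\alpha$, with coefficients independent of $N$. Here $\alpha,\beta$ are multi-indices, and $|\alpha|=\sum_a\alpha_a$. A polynomial is \emph{neutral} if $|\alpha|=|\beta|$ in each monomial. Monomials with $|\beta|\le|\alpha|$ have norm at most one on states with at most $N$ particles. The \emph{symbol} $F_\cl(\psi)$ is obtained by setting $\hbar=0$ and $z=\psi$, and it is multiplicative. The bracket $\cL_FG=\hbar^{-1}[F,G]$ is again a polynomial. In an identity between polynomials, $O(a)$ denotes a combination of monomials from a fixed finite list, with $N$-independent coefficients of size $O(a)$.

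We have $H=N\lambda h$, where $h=h_0+\eps h_1$ and
\begin{equation}
h_0=\sum_jv_jI_j,\qquad h_1=-J\sum_{\langle i,j\rangle}z_i^\dagger z_j+\frac U2\sum_jI_j(I_j-\hbar).
\end{equation}
For neutral $F$, define $\delta_t(F)=\langle F\rangle_t-F_\cl(\psi(t))$, where $\langle\cdot\rangle_t$ is the expectation in $\Psi(t)$. In particular, $Q_{ji}=\delta_t(z_i^\dagger z_j)$. The Schr\"odinger and GP equations give
\begin{equation}\label{eom}
\frac d{dt}\langle F\rangle_t=i\lambda\langle\cL_hF\rangle_t,\qquad
\frac d{dt}F_\cl(\psi(t))=i\lambda(\cL_hF)_\cl(\psi(t)).
\end{equation}

\emph{Formal diagonalization}---We construct formal series $\chi=\sum_{m\ge1}\eps^m\chi_m$ and $Z=h_0+\sum_{m\ge1}\eps^mZ_m$ with $e^{\cL_\chi}h=Z$. At order $m$ this equation reads
\begin{equation}\label{hom}
Z_m=r_m-\cL_{h_0}\chi_m,
\end{equation}
where $r_m$ is a sum of nested brackets of $\chi_1,\dots,\chi_{m-1}$ with $h_0$ or $h_1$, and $r_1=h_1$. The map $\cL_{h_0}$ multiplies $z^{\dagger\beta}z^\alpha$ by $(\beta-\alpha)\cdot v$. We let $Z_m$ be the part of $r_m$ with $\alpha=\beta$. We let $\chi_m$ be the rest, with each monomial divided by $(\beta-\alpha)\cdot v\ne0$.

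By induction, $\chi_m$ is anti-Hermitian, and $Z_m$ is a real function of $\hbar$ and the $I_j$. Both are sums of neutral, nonconstant monomials of degree at most $2m+2$ and diameter at most $m$, finitely many of which touch any given site. Hence $\cD=e^{-\cL_\chi}$ is well defined on formal series with polynomial coefficients. It preserves products and adjoints, and
\begin{equation}\label{inter}
\cL_h\cD=\cD\cL_Z .
\end{equation}
We never need convergence. The \emph{dressed} observable $\widetilde F$ is $\cD F$ truncated after order $\eps^K$. Dressing preserves products up to $O(\eps^K)$. If $\cL_ZF=0$, then $\lambda\cL_h\widetilde F=O(\eps^K)$.

\emph{Power counting}---Let $d(\alpha)=\sum_ad_a\alpha_a$ and $D=\sum_ad_an_a$. A hop changes $D$ by at most one, and the other terms of $h$ conserve it. By induction:
\begin{equation}\label{count}
\text{the part of $\chi_m$ proportional to $J^{m-l}U^l$ changes $D$ by at most $m-l$.}
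\end{equation}
At $U=0$, $\chi$ is quadratic and $\cD^{-1}z_j=\sum_au_a(j)z_a$. Here $u_a$ is the real, normalized formal eigenvector of the one-body Hamiltonian that is concentrated at $a$. The eigenvalue equation gives $u_a(j)=\eps^{|j-a|}[g_{ja}+O(\eps)]$.

Expanding $\cD^{-1}F$ and applying $\cD$, we write any neutral polynomial as a finite sum
\begin{equation}\label{expand}
F=\sum c_{mr\beta\alpha}\,\eps^m\hbar^r\,\widetilde{z^{\dagger\beta}z^\alpha}+O(\eps^K).
\end{equation}
By \eqref{count}, a monomial $\eps^mz^{\dagger\mu}z^\alpha$ of $\cD^{-1}z_j$ obeys $m+d(\alpha)\ge d_j$, and the inequality is strict if its coefficient contains $U$. Normal ordering the product $(\cD^{-1}z_i)^\dagger\cD^{-1}z_j$ leaves the outer creation and annihilation operators untouched. Thus, for $F=z_i^\dagger z_j$, every term of \eqref{expand} satisfies
\begin{equation}\label{weight}
m+d(\alpha)+d(\beta)\ge d_i+d_j .
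\end{equation}
For $i=j$, the terms with equality come from $U=0$, and they sum to
\begin{equation}\label{lead}
\eps^{2d_j}\sum_{a,b\in\cR_j}g_{ja}g_{jb}\,\eps^{-d_a-d_b}\,\widetilde{z_a^\dagger z_b}.
\end{equation}

\emph{Frequencies}---Define $\Omega_\alpha=\lambda\hbar^{-1}[Z(I+\hbar\alpha)-Z(I)]$, so that $\lambda\cL_Zz^\alpha=-\Omega_\alpha z^\alpha$. This is $\lambda\,\alpha\cdot v$ plus a power series in $\eps$. For a single site, $\Omega_a=\lambda v_a+UI_a+O(\eps)$. Let $\omega_\alpha$ be the symbol of $\cD\Omega_\alpha$ at $\psi(0)$, truncated after order $\eps^K$ whenever it is used as a number. For $|\alpha|=|\beta|$ put
\begin{equation}
\omega=\omega_\beta-\omega_\alpha,\qquad x=x_{\beta\alpha}=\Omega_\beta-\Omega_\alpha-\omega,\qquad F_k=z^{\dagger\beta}x^kz^\alpha .
\end{equation}
Then $x$ is a power series in $\eps$, $\cL_Zx=0$, and the symbol of $\cD x$ vanishes at $\psi(0)$. Since $\lambda\cL_ZF_k=\omega F_k+F_{k+1}$, Eq.~\eqref{inter} gives
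\begin{equation}\label{chain}
\lambda\cL_h\widetilde F_k=\omega\widetilde F_k+\widetilde F_{k+1}+O(\eps^K).
\end{equation}

\subsection{B. Moments in the initial state}

\noindent\textbf{Lemma 1.} \emph{Let $F=z^{\dagger\mu}x^kz^{\mu'}$ with $x=x_{\beta\alpha}$ and $|\mu|=|\mu'|$, and let $\ell=d(\mu)+d(\mu')$. Then $|\langle\widetilde F\rangle_0|\lesssim\eps^\ell$, and}
\begin{equation}\label{mom}
|\delta_0(\widetilde F)|\lesssim\eps^\ell\hbar\quad(k=0,1),\qquad |\delta_0(\widetilde F)|\lesssim\eps^\ell\sigma^k\quad(k=2,4).
\end{equation}
\emph{For $k\ge1$, $\delta_0(\widetilde F)=\langle\widetilde F\rangle_0$. Now let $F=z_e^\dagger x_{ab}^kz_{e'}$ for sites $a\ne b$ and $d_e,d_{e'}\le M$. Then $\eps^{-\ell}\langle\widetilde F\rangle_0$ equals}
\begin{equation}\label{mom2}
\begin{aligned}
&\bar A_eA_{e'}+O(\eps)&&(k=0),\\
&-\bar A_eA_{e'}\,U\hbar(w_a-w_b)+O(\eps\hbar)&&(k=1),\\
&\bar A_eA_{e'}\,U^2\big[\hbar^2(w_a-w_b)^2+\hbar(1-\hbar)V_{ab}\big]+O(\eps\sigma^2)&&(k=2),
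\end{aligned}
\end{equation}
\emph{and $\delta_0(\widetilde F)=O(\eps^{\ell+1}\hbar)$ for $k=0$.}

\medskip\noindent\emph{Proof.} In the initial state, a neutral monomial with $n$ annihilation operators and no factor $\hbar$ has expectation $\prod_{r<n}(1-r\hbar)$ times its symbol. So $\E(F)=\langle\cD F\rangle_0$ is a formal series in $\eps$ whose coefficients are polynomials in $\hbar$. Its truncation is $\langle\widetilde F\rangle_0$, and its value at $\hbar=0$ is the symbol. We determine which powers occur.

(i) We have $\E(F)=\langle\Psi',F\Psi'\rangle$ with the formal vector $\Psi'=e^{N\chi}\Psi(0)$. By \eqref{count}, its coefficient of order $m$ is a finite combination of occupation states with $D\le m$, and with $D\le m-1$ in terms containing $U$. Hence $z^\mu\Psi'$ is divisible by $\eps^{d(\mu)}$, and its coefficient at that order is the same as for $U=0$. At $U=0$,
\[
\Psi'=\phi^{\otimes N},\qquad \phi_a=\langle u_a,\psi(0)\rangle=\eps^{d_a}[A_a+O(\eps)].
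\]
Normal ordering $x^k$ only adds factors to $z^{\dagger\mu}$ and $z^{\mu'}$. Therefore $\E(F)=\eps^\ell\sum_{r,m\ge0}c_{rm}\hbar^r\eps^m$.

(ii) Only $r\ge k/2$ occurs for $k=1,2,4$. For $k=1,2$ this holds because $\cD x$ has zero symbol at $\psi(0)$. For $k=4$, apply Wick's theorem to the product $(\cD z^\mu)^\dagger(\cD x)^4\cD z^{\mu'}$. A term of first order in $\hbar$ comes from one factor, from one contraction between two factors, or from the correction $-\hbar n(n-1)/2$. The last is quadratic in the degrees of the factors. In each case at most two factors are affected, and the others are replaced by their symbols. One of those is $\cD x$, so the term vanishes. Since $\hbar\le\sigma^2$ when $|S|\ge2$, this proves \eqref{mom} except for $|S|=1$ and $k=2,4$.

(iii) If $S=\{o\}$, only $2r+m\ge2k$ occurs. Between $z^{\dagger\mu}$ and $z^{\mu'}$ we may substitute $I_o=1-\hbar|\mu|-\sum_{a\ne o}I_a$; by (i), finitely many $a$ contribute at each order. Assign degree one to $\eps$, and degree two to $\hbar$ and to $I_a$ for $a\ne o$. The terms of $x$ containing neither $\hbar$ nor an $I_a$ start at order $\eps^2$, because $x$ has zero symbol and $\E(I_a)=O(\eps^2)$. So every term of $x^k$ has degree at least $2k$. Normal ordering preserves the degree, and by (i) each resulting pair $z_a^\dagger z_a$ contributes at least $\eps^2$. This proves the claim. If $r\ge k$, then $\hbar^r\le\sigma^k$. If $k/2\le r<k$, then $\hbar^r\eps^m\le\hbar^{2r-k}(\hbar\eps^2)^{k-r}\le\sigma^k$. This completes \eqref{mom}.

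(iv) To prove \eqref{mom2}, compare with the model in which $\Psi'$ is replaced by $\phi^{\otimes N}$ and $x$ by $U(I_a-I_b-|\phi_a|^2+|\phi_b|^2)$. By (i), the coefficients $c_{r0}$ are the same in both models. If $|S|=1$, so are those with $2r+m=2k$. Indeed, they involve only the leading coefficients in (i) and the degree-two part of $x$, which is fixed by the order $\eps^0$ of $x$ and the vanishing of its symbol. By (ii) and (iii), all other terms are within the stated errors.

In the comparison model, $z_e\phi^{\otimes N}=\phi_e\,\phi^{\otimes(N-1)}$. In the remaining state, $(I_a-I_b)/\hbar$ is a sum of $N-1$ independent variables, equal to $1$ and $-1$ with probabilities $|\phi_a|^2$ and $|\phi_b|^2$, and zero otherwise. Its mean and variance give \eqref{mom2}, since $|\phi_a|^2=w_a+O(\eps\theta^2)$. For $k=0$ the coefficient of $\eps^\ell$ does not depend on $\hbar$, which gives the last claim. \hfill$\square$

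\section{II. Growth of the fluctuation}

\subsection{A. Reduced density matrices}

Let $p=|\psi\rangle\langle\psi|$ and $q=1-p$, and write $\|\cdot\|_1$ for the trace norm. Define
\begin{equation}
\xi=\hbar+\Tr q\rho,\qquad \cE(t)=\hbar+\max_{s\le t}\|Q(s)\|_1,\qquad\text{so that }\xi\le\cE\le3 .
\end{equation}
The next lemma is a standard type of estimate in the counting method~\cite{Pickl,MPP}. We include its proof.

\medskip\noindent\textbf{Lemma 2.} \emph{For $k\le N$ and an absolute constant $c$, the $k$-particle density matrix satisfies}
\begin{equation}
\Big\|\rho^{(k)}-p^{\otimes k}-\sum_{i=1}^kp^{\otimes(i-1)}\otimes Q\otimes p^{\otimes(k-i)}\Big\|_1\le c^k\xi .
\end{equation}
\emph{Consequently, $|\delta_t(F)|\lesssim\cE(t)$ for each fixed neutral polynomial $F$.}

\medskip\noindent\emph{Proof.} Take $W$ with $\|W\|\le1$ acting on particles $1,\dots,k$, and insert $p_i+q_i$ for each particle on both sides of $W$ in $\langle\Psi,W\Psi\rangle$. Note that $\|q_i\Psi\|^2\le\xi$. A term with a $q$ on both sides is thus at most $\xi$.

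Up to relabeling and conjugation, a term with two $q$'s on one side is $\langle q_1\Psi,q_2B\Psi\rangle$ with $\|B\|\le1$. Let $B_l$ be $B$ with particle $2$ replaced by particle $l\in\{2,k+1,\dots,N\}$. By symmetry we may average $q_lB_l\Psi$ over these $N-k+1\ge N/k$ choices. For $l\ne l'$,
\[
|\langle q_lB_l\Psi,q_{l'}B_{l'}\Psi\rangle|=|\langle B_lq_{l'}\Psi,B_{l'}q_l\Psi\rangle|\le\xi .
\]
The average therefore has squared norm at most $k\hbar+\xi$, and the term is $O(k\xi)$.

The term without $q$ equals $\Tr(Wp^{\otimes k})+O(k\xi)$. In a term with a single $q_i$, dropping the projections $p_l$, $l\ne i$, costs $O(k\xi)$. What remains is $\Tr(W_i\,pQq)$ or $\Tr(W_i\,qQp)$, where $W_i$ is the expectation of $W$ in $\psi$ over the other particles. Finally, $Q-pQq-qQp=q\rho q-p\Tr q\rho$ has trace norm at most $2\xi$. This proves the bound.

The expectation of a neutral monomial of degree $2k$ is $1+O(k^2\hbar)$ times a matrix element of $\rho^{(k)}$, which gives the consequence. For $k>N$ it is trivial, as $\hbar>1/k$. \hfill$\square$

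\subsection{B. Evolution of dressed monomials}

\noindent\textbf{Lemma 3.} \emph{Let $F_k=z^{\dagger\beta}x^kz^\alpha$ and $\ell=d(\alpha)+d(\beta)$. Then}
\begin{equation}\label{sat}
|\langle\widetilde F_0\rangle_t|+|(\widetilde F_0)_\cl(\psi(t))|\lesssim\eps^\ell+\eps^{K/2}T,
\end{equation}
\emph{and for $n=2,3$,}
\begin{equation}\label{taylor}
e^{-i\omega t}\delta_t(\widetilde F_0)=\sum_{k<n}\frac{(it)^k}{k!}\,\delta_0(\widetilde F_k)+O\big(\eps^\ell\sigma^nt^n+\eps^{K/2}T^4\cE(t)\big).
\end{equation}

\noindent\emph{Proof.} The monomial $z^{\dagger\mu}z^\mu$ commutes with $Z$. By \eqref{eom} and Lemma 1, $\|\widetilde{z^\mu}\Psi(t)\|^2\lesssim\eps^{2d(\mu)}+\eps^KT$, and the same bound holds for the symbol. The Cauchy--Schwarz inequality gives \eqref{sat}.

Put $y_k(t)=e^{-i\omega t}\delta_t(\widetilde F_k)$. By \eqref{eom}, \eqref{chain}, and Lemma 2,
\begin{equation}\label{hier}
\dot y_k=iy_{k+1}+O(\eps^K\cE).
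\end{equation}
It remains to bound $y_2$ and $y_3$. The number $\widetilde x_\cl(\psi(t))$ is $O(\eps^KT)$, since it vanishes initially and $\cL_Zx=0$. For $k\ge1$, the polynomial
\[
B_k^\mu=\big[\widetilde x-\widetilde x_\cl(\psi(t))\big]^k\,\widetilde{z^\mu}
\]
has zero symbol at $\psi(t)$. Moreover, $(B_k^\mu)^\dagger B_l^{\mu'}=\widetilde G+O(\eps^KT)$ with $G=z^{\dagger\mu}x^{k+l}z^{\mu'}$. Lemma 2 then gives
\begin{equation}\label{CS}
\delta_t(\widetilde G)=\big\langle B_k^\mu\Psi(t),B_l^{\mu'}\Psi(t)\big\rangle+O(\eps^KT\cE).
\end{equation}
First take $\mu=\mu'$ and $k=l\in\{1,2\}$. Then $G$ commutes with $Z$, so $\delta_t(\widetilde G)=\delta_0(\widetilde G)+O(\eps^KT\cE)$. By Lemma 1,
\[
\|B_k^\mu\Psi(t)\|\lesssim\eps^{d(\mu)}\sigma^k+(\eps^KT\cE)^{1/2}.
\]
Now use \eqref{CS} with $(\mu,\mu')=(\beta,\alpha)$ and $(k,l)=(1,1)$ or $(1,2)$. Since $\sigma^2\le2\hbar\le2\cE$, we obtain $|y_n|\lesssim\eps^\ell\sigma^n+\eps^{K/2}T\cE$ for $n=2,3$. Integrating \eqref{hier} $n$ times proves \eqref{taylor}. \hfill$\square$

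\medskip
We insert Lemma 3 into \eqref{expand}. For terms with $r=0$ we use \eqref{taylor} with $n=2$ and \eqref{mom}. Terms with $r\ge1$ have zero symbol, and we bound them by $\hbar$ times \eqref{sat}. As $\eps^{K/2}T^4\lesssim\eps^{26M}$, every fixed neutral polynomial satisfies
\begin{equation}\label{local}
|\delta_t(F)|\lesssim\hbar T^2+\eps^{26M}\cE(t).
\end{equation}
For $d_i,d_j\le R+1$, the weights \eqref{weight} give the sharper estimates
\begin{align}
|\rho_{ij}|+|\psi_i\psi_j|&\lesssim\eps^{d_i+d_j},\label{loc1}\\
|Q_{ij}|&\lesssim\eps^{d_i+d_j}\big(\hbar T+\sigma^2t^2\big)+\eps^{26M}\cE(t).\label{loc2}
\end{align}
Let $P$ project onto the sites with $d_j>R$. The mass $\|P\psi\|^2$ starts at zero and changes only through the current across bonds with $d_i=R$, $d_j=R+1$. By \eqref{loc1},
\begin{equation}\label{out}
\|P\psi(t)\|^2\lesssim T\eps^{2R+1}\lesssim\eps^{15M}.
\end{equation}

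\subsection{C. Closing the estimate}

\noindent\textbf{Lemma 4.} $\cE(t)\lesssim\hbar T^5$.

\medskip\noindent\emph{Proof.} Let $\pi_j$ project onto site $j$, and set $X_j=I_j-|\psi_j|^2$ and $Y_j=\hbar\sum_{l=1}^N[\pi_j,p]_l$, where $l$ labels particles. On the $N$-particle space,
\[
H-\sum_{l=1}^N(H_{\rm GP})_l=\frac{UN}2\sum_jX_j^2+\text{const}.
\]
Therefore
\begin{equation}\label{xidot}
\dot\xi=-\frac{iU}2\sum_j\langle X_jY_j+Y_jX_j\rangle_t,\qquad |\dot\xi|\le|U|\sum_j\|X_j\Psi\|\,\|Y_j\Psi\| .
\end{equation}
Both $a_j=\pi_j-|\psi_j|^2$ and $[\pi_j,p]$ have zero expectation in $\psi$. Also $\|[\pi_j,p]\|\le|\psi_j|$, $\|\sum_ja_j^2\|\le2$, and $\|\sum_ja_j\otimes a_j\|\le4$. Expand the squares below into one-body terms, which carry a factor $\hbar$, and two-body terms. For the latter use Lemma 2 with $k=2$, whose explicit terms all vanish. This gives
\begin{equation}
\|Y_j\Psi\|^2\lesssim|\psi_j|^2\xi,\qquad \sum_j\|X_j\Psi\|^2\lesssim\xi .
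\end{equation}
For $d_j\le R$, we bound $\|X_j\Psi\|^2=\delta_t(I_j^2)-2|\psi_j|^2\delta_t(I_j)$ by \eqref{local}. For the other sites we use the Cauchy--Schwarz inequality and \eqref{out}. Then \eqref{xidot} yields
\[
\Big|\frac d{dt}\sqrt\xi\Big|\lesssim\sum_j|\psi_j|\,\|X_j\Psi\|\lesssim\big(\hbar T^2+\eps^{15M}\cE\big)^{1/2}.
\]
Since $\xi(0)=\hbar$,
\begin{equation}\label{xi}
\xi\lesssim\hbar T^4+T^2\eps^{15M}\cE .
\end{equation}

Next, let $H^{(1)}$ be the one-body part of \eqref{H}, and let $\Pi=\sum_j\pi_j\otimes\pi_j$. The exact equation for $\rho$ is $i\dot\rho=[H^{(1)},\rho]+U(1-\hbar)\Tr_2[\Pi,\rho^{(2)}]$. We insert Lemma 2 and subtract the GP equation:
\begin{equation}
i\dot Q=[H_{\rm GP},Q]+U\Big[\sum_jQ_{jj}\pi_j,\,p\Big]+O(\xi),
\end{equation}
with the error measured in trace norm. The first term generates a unitary conjugation. The second has trace norm at most $2|U|\big(\max_{d_j\le R}|Q_{jj}|+\|P\psi\|\,\|Q\|_1\big)$. Integrating and using \eqref{local}, \eqref{out}, and \eqref{xi}, we find
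\[
\cE\lesssim\hbar T^5+T^3\eps^{15M/2}\cE .
\]
Because $T^3\eps^{15M/2}\lesssim\eps^{9M/2}$ and $\cE$ is finite, the last term can be absorbed for large $\lambda$. \hfill$\square$

\section{III. Proofs of the theorems}

\subsection{A. Upper bound and leading term}

Lemma 4 is the trace-norm statement of Theorem 1. It also shows that the remainder $\eps^{26M}\cE$ is $O(\eps^{21M}\hbar)$. When $f\le1$ we have $\sigma^2t^2\le f$. Thus \eqref{loc1} and \eqref{loc2} give, for $s\le t$, $t\ge1$, and $d_i,d_j\le R+1$,
\begin{equation}\label{matrix}
|Q_{ij}(s)|\lesssim\eps^{d_i+d_j}\,\Phi(t).
\end{equation}
To control the remaining sites, write $Q=q\rho q+(pQ+Qp-pQp)$. The first term is nonnegative. The second, compressed by $P$, has trace norm at most $3\|P\psi\|\,\|Q\|_1$. Hence
\begin{equation}
\sum_{d_j>R}|Q_{jj}|\le\Tr PQ+6\|P\psi\|\,\|Q\|_1 .
\end{equation}
In both dynamics the outer mass changes only through the boundary current, so \eqref{matrix} gives $|\Tr PQ|\lesssim t\,\eps^{2R+1}\Phi$. The last term is $O(\eps^{15M/2}\hbar T^5)=O(\eps^{2M}\Phi)$, since $\hbar\le\Phi$. Together with \eqref{matrix}, this proves \eqref{upper}.

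For Theorem 2, expand $z_j^\dagger z_j$ by \eqref{expand}. The terms outside \eqref{lead} have strict inequality in \eqref{weight}, and contribute $O(\eps^{2d_j+1}(\hbar+f))$. In \eqref{lead}, the terms with $a=b$ have $x=0$ and contribute $O(\eps^{2d_j+1}\hbar)$ by Lemmas 1 and 3. For $a\ne b$, use \eqref{taylor} with $n=3$ and \eqref{mom2}. Since $\hbar^2t^2\le f^2$ and $\sigma^3t^3\le f^{3/2}$,
\[
\delta_t\big(\widetilde{z_a^\dagger z_b}\big)=\eps^{d_a+d_b}e^{i(\omega_a-\omega_b)t}\Big[\bar A_aA_b\,\Theta_{ab}(t)+O\big(\eps\hbar+\eps f+f^{3/2}\big)\Big].
\]
Summing over $a,b$ proves \eqref{profile}. The stated form of $\omega_a$ follows from $\Omega_a=\lambda v_a+UI_a+O(\eps)$.

\subsection{B. Lower bound}

Let $j$ be regular and let $o\in S$ be as in the definition. Then $j,o\in\cR_j$ and $g_{jo}\bar A_jA_o\ne0$. From the definition of $w$,
\begin{equation}\label{nondeg}
w_o-w_j\gtrsim1,\qquad V_{jo}\gtrsim\theta^2,\qquad V_{ab}\lesssim\theta^2\ \text{ for all }a\ne b .
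\end{equation}
By nonresonance, $\omega_a-\omega_b$ differs from $\omega_j-\omega_o$ by $\gtrsim\lambda$ for every other pair $(a,b)$ in $\cR_j$, including $a=b$. The time average of $C(j,s)$ is at least $\eps^{2d_j}|\mathcal F(t)|$, where
\begin{equation}
\mathcal F(t)=\frac{\eps^{-2d_j}}t\int_0^te^{-i(\omega_j-\omega_o)s}\,Q_{jj}(s)\,ds .
\end{equation}

\emph{Before saturation}---Let $f(t)\le f_0$ for a small constant $f_0$, and let $t\ge f_0/2$. Insert \eqref{profile}. The pair $(j,o)$ contributes $g_{jo}\bar A_jA_o$ times
\[
\frac1t\int_0^t\Theta_{jo}\,ds=\frac i2U(w_o-w_j)\hbar t-\frac16U^2V_{jo}\hbar t^2 .
\]
One term is imaginary and the other is real, so \eqref{nondeg} shows that the modulus is $\gtrsim f(t)$. Every other pair contributes $O(\eps f/t)$, after an integration by parts. The remainder in \eqref{profile} is $O(f(\eps/t+\eps+\sqrt{f_0}))$. Choosing first $f_0$ small and then $\lambda$ large, we obtain $|\mathcal F(t)|\gtrsim f(t)$.

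\emph{After saturation}---Let $t\ge1$ and $\sigma t\ge\tau$ for a large constant $\tau\ge1$. Then $\sigma\ge\eps^M$, and we no longer need errors proportional to $\hbar$. With $x=x_{ab}$, Eq.~\eqref{inter} gives, in operator norm,
\[
[H,\widetilde z_b]=-\widetilde\Omega_b\widetilde z_b+O(\eps^K),\qquad [H,\widetilde x]=O(\eps^K),\qquad [\widetilde\Omega_a,\widetilde x]=O(\eps^K).
\]
We also have $\|[B,e^{is\widetilde x}]\|\le|s|\,\|[B,\widetilde x]\|$ for any bounded $B$. It follows that the derivative in $s$ of $\langle\widetilde z_a^\dagger e^{i(t-s)(\omega+\widetilde x)}\widetilde z_b\rangle_s$ is $O(\eps^KT)$. Integrating, with $\Xi_a=\eps^{-d_a}\widetilde z_a\Psi(0)$,
\[
\langle\widetilde z_a^\dagger\widetilde z_b\rangle_t=\eps^{d_a+d_b}e^{i\omega t}\langle\Xi_a,e^{it\widetilde x}\Xi_b\rangle+O(\eps^KT^2).
\]
By \eqref{eom} and \eqref{chain}, the corresponding symbol is $\eps^{d_a+d_b}e^{i\omega t}[\bar A_aA_b+O(\eps)]$. We bound the terms outside \eqref{lead} by \eqref{sat} and obtain
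\begin{equation}
\eps^{-2d_j}Q_{jj}(t)=\sum_{a,b\in\cR_j}g_{ja}g_{jb}\,e^{i(\omega_a-\omega_b)t}\Big[\langle\Xi_a,e^{it\widetilde x_{ab}}\Xi_b\rangle-\bar A_aA_b\Big]+O(\eps).
\end{equation}
Define $m_t(y)=t^{-1}\int_0^te^{isy}ds$, so that $|m_t(y)|\le\min\{1,2/|ty|\}$. Since $\|\widetilde x_{ab}\|\lesssim1$, all pairs other than $(j,o)$ contribute $O(\eps)$ to $\mathcal F$. Hence
\begin{equation}\label{Fsat}
\mathcal F(t)=g_{jo}\big[\langle\Xi_j,m_t(\widetilde x_{jo})\Xi_o\rangle-\bar A_jA_o\big]+O(\eps).
\end{equation}

Lemma 1 gives $\|\Xi_a\|^2=|A_a|^2+O(\eps)$. With \eqref{nondeg}, it also shows that the spectral measure of $\widetilde x_{jo}$ in $\Xi_o$ has second moment $\gtrsim\sigma^2$ and fourth moment $\lesssim\sigma^4$. The truncation errors are negligible here because $\eps^K\ll\sigma^4$. By the Paley--Zygmund inequality, this measure gives mass at least $c_2$ to the set $\{|y|\ge c_1\sigma\}$, for some constants $c_1,c_2>0$. If $\tau\ge4/c_1$, then $|m_t|\le1/2$ on that set, and so
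\[
\|m_t(\widetilde x_{jo})\Xi_o\|^2\le|A_o|^2-\tfrac34c_2+O(\eps).
\]
The Cauchy--Schwarz inequality in \eqref{Fsat} now yields $|\mathcal F(t)|\gtrsim1$.

\emph{Intermediate times}---Define $t_1$ by $f(t_1)=f_0$. One of the two terms in $f(t_1)$ is at least $f_0/2$, so $\sigma t_1\ge f_0/2$. As $\sigma\le1$, also $t_1\ge f_0/2$. The times not yet covered satisfy $t_1\le t\le\tau/\sigma\le(2\tau/f_0)\,t_1$. For these, the average of $C$ over $[0,t]$ is at least $t_1/t$ times its average over $[0,t_1]$, and is therefore $\gtrsim\eps^{2d_j}$. This proves \eqref{lower}.

\subsection{C. Size of the constants for random disorder}

In this subsection $c$ denotes constants independent of $M$. All polynomials used above have degree at most $cK$. They are unchanged if $h$ is restricted to the sites within distance $cK$ of $S$. (This also explains why the proofs apply on large periodic boxes.) We make this restriction, and let $|F|$ be the sum of the moduli of the coefficients of $F$.

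At most $e^{cK\log K}$ integer vectors $k$ occur in denominators and frequency differences, and each obeys $\mathbb P(|k\cdot v|<u)\le cu$. Put $\Lambda=e^{c'K\log K}$ with $c'$ large. By the Borel--Cantelli lemma, almost surely all these denominators exceed $1/\Lambda$ for all large $M$. Counting Wick contractions, we may also assume that
\[
|FG|,\ |\cL_FG|\le\Lambda|F||G|,\qquad |h_0|+|h_1|\le\Lambda,\qquad 2^{K+2}\le\Lambda .
\]

We claim that $\Lambda|\chi_m|\le\Lambda^{4(2m-1)}$ for $m\le K+1$. The quantity $r_m$ in \eqref{hom} is a sum of at most $2^m$ nested brackets. Each acts either on $h_0$, with at least two $\chi$'s of total order $m$, or on $h_1$, with $\chi$'s of total order $m-1$. By induction, each is bounded by $\Lambda\cdot\Lambda^{4(2m-2)}$. Summing and dividing by the denominators costs $\Lambda^2$, which proves the claim. It follows that $|Z_m|\le\Lambda^{8m}$, and that dressing or undressing increases $|F|$ by a factor of at most $\Lambda^{cK}$. Hence every polynomial in the proof, including every remainder once its power of $\eps$ is factored out, has coefficient sum at most $\Lambda^{cK}$.

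The constant in Lemma 2 and the number of sites involved are at most $\Lambda^c$. On the ray, $|g_{jo}|$ and $|g_{oj}|$ are at least $(|J|/2)^{d_j}$, and the constants in \eqref{nondeg} are bounded by powers of $\Lambda$. All remaining constants and thresholds are formed from these by a number of sums, products, quotients, and roots that does not depend on $M$; no exponentiation occurs in Lemma 4. Therefore $\kappa,\lambda_0\le\Lambda^{cK}\le\exp(cM^2\log M)$, which completes the proof of Theorem 1.

\end{document}
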